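\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\overline{\mathcal{T}}{}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{\textbf{Extension of distributions across closed sets with optimal scaling degree.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
N.~V.~Dang proved that a distribution defined outside a closed subset $X$ of an $n$-manifold is extendible if and only if it has moderate growth along $X$. We prove the sharp quantitative form of this theorem. For $n\ge2$ and any closed $X$, a distribution of degree $s>0$ along $X$ has an extension of degree $n-1+\max(1,\fl s)$, and this exponent cannot be lowered. The extension is given by an explicit linear formula whose counterterms are derivatives of Dirac masses. We also find the optimal exponent for sets of given Minkowski and Assouad dimensions, and we characterize the compact sets across which the loss of degree is always arbitrarily small. Finally, we give a metric formula for the optimal exponent of an individual compact set when this exponent is less than $2$, and show that in general it is not a bi-Lipschitz invariant.
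\end{abstract}

\tableofcontents

\section*{Introduction.}

We begin with an example. Let $X=\{0\}\cup\{1/k,\ k\ge1\}\subset\R$ and $t(x)=d(x,X)^{-s}$ with $0<s<1$. At each isolated point of $X$, the function $t$ has an integrable singularity of degree $s$. But the gaps of $X$ in $[R,2R]$ have length about $R^2$, so that
\[
\int_R^{2R}t(x)\,dx\simeq R^{1-2s}.
\]
At scale $R$, therefore, $t$ looks like a singularity of degree $2s$. One can cancel this mass with Dirac masses at the points $1/k$, but these have degree $1$. We shall see that the optimal degree for an extension of $t$ is $\min(2s,1)$. This loss does not occur for a single point: Meyer \cite{Meyer} and Brunetti--Fredenhagen \cite{BF} showed that extension across a point preserves the scaling degree.

Let now $M$ be a smooth paracompact manifold of dimension $n$, equipped with an auxiliary Riemannian metric, and let $X\subset M$ be closed. A distribution $t\in\D'(M\setminus X)$ has \emph{moderate growth} if, locally on $M$,
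\[
|t(\varphi)|\le C\big(1+d(\supp\varphi,X)^{-s_0}\big)\|\varphi\|_{C^m}.
\]
The main theorem of \cite{Dang} says that this holds if and only if $t$ is extendible, and that an extension is then a limit of $\beta_\lambda t-c_\lambda$, with cut-off functions $\beta_\lambda$ and counterterms $c_\lambda$ supported on $X$. It applies to every closed set, but the sharp control of the degree known for a point is lost. We study three questions:
\begin{enumerate}
\item what is the best degree of an extension that can be guaranteed for every $X$,
\item is it reached by an explicit linear renormalization,
\item what is the loss for a given $X$, and when does it vanish?
\end{enumerate}

\paragraph{Distributions of degree $s$ along a closed subset.}
Balls are closed. We write $d(x)=d(x,X)$ and $\|\varphi\|_{m,r}=\max_{k\le m}r^k\sup|\nabla^k\varphi|$.

\begin{defi}\label{def}
A distribution $t\in\D'(M\setminus X)$ has degree $s$ along $X$, written $t\in\T^s$, if for every compact $K\subset M$ and every $A\ge1$ there are $C,m$ such that
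\begin{equation}\label{degree}
|t(\varphi)|\le C\,r^{n-s}\|\varphi\|_{m,r}
\end{equation}
whenever $x\in X$, $0<r\le A$, $\supp\varphi\subset K\cap B(x,r)$ and $d(\supp\varphi,X)\ge r/A$. We denote by $\Tb^s$ the space of $t\in\D'(M)$ which satisfy the same estimates without the condition on $d(\supp\varphi,X)$.
\end{defi}

These spaces increase with $s$ and do not depend on the metric. A function bounded by $d^{-s}$ lies in $\T^s$. For $X=\{0\}\subset\R^n$, the definition says that the family $(\lambda^st(\lambda\,\cdot))_{0<\lambda\le1}$ is bounded, which is weak homogeneity of degree $-s$ in the sense of Meyer. A distribution of moderate growth lies locally in $\T^{n+m+s_0}$. Our main theorem is the following.

\begin{thm}\label{main}
Let $X\subset M$ be any closed subset, let $s>0$ and
\[
\sigma=\max\big(s,\ n,\ n-1+\fl s\big).
\]
In the exceptional case where $n=1$ and $s$ is an integer, take instead any $\sigma>s$.
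\begin{enumerate}
\item There is a linear extension operator $\cR:\T^s\to\Tb^\sigma$.
\item There are functions $\beta_j\in C^\infty(M)$, independent of $t$, vanishing near $X$ and eventually equal to $1$ on each compact subset of $M\setminus X$, such that
\[
\cR t=\lim_{j\to\infty}(\beta_jt-c_j).
\]
Here $c_j$ is a locally finite linear combination of derivatives of order at most $\max(0,\fl s-1)$ of \textbf{Dirac masses} at points of $X$.
\item The exponent is \textbf{optimal}. There is a countable compact set $X\subset\R^n$ such that, for every $s>0$, the function $t_s=\mathbf 1_{\{x_n>0\}}d^{-s}$ has no extension in $\Tb^{\sigma'}$ with $\sigma'<\sigma$ (with $\sigma'\le s$ in the exceptional case).
\end{enumerate}
\end{thm}

For a function bounded by $d^{-s}$, the proof in \cite{Dang} gives an extension of order $\fl s+1$, hence of degree $n+1+\fl s$. For $n\ge2$ and $s\ge1$ we thus gain exactly two degrees.

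Smaller sets give smaller losses. For $0\le a\le\bar a\le n$ and $\sigma>0$, put
\begin{equation}\label{loss}
(\theta,\gamma)=\begin{cases}(n-\sigma,\ \bar a)&\text{if }\sigma<n,\\
(\fl\sigma+1-\sigma,\ \min(\bar a,n-1))&\text{if }\sigma\ge n,\end{cases}
\end{equation}
and let $\ell(\sigma)=\min(a,\gamma)(1-\theta/\gamma)$ if $\gamma>\theta$, and $\ell(\sigma)=0$ otherwise.

\begin{thm}\label{dimthm}
Let $X\subset\R^n$ be compact, with upper Minkowski dimension at most $a$ and Assouad dimension at most $\bar a$. If $0<s<\sigma-\ell(\sigma)$, there is a linear extension operator $\T^s\to\Tb^\sigma$. For each $(a,\bar a)$ there is such a set for which $t_s$ has no extension in $\Tb^\sigma$ whenever $s>\sigma-\ell(\sigma)$.
\end{thm}

\paragraph{The loss along a given set.}
For a nonempty compact set $X\subset\R^n$ and $s>0$, let
\[
\sigma_X(s)=\inf\{\sigma\ge s:\text{ every }t\in\T^s\text{ has an extension in }\Tb^\sigma\}.
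\]
Let $\cN(Y,r)$ be the least number of balls of radius $r$ which cover $Y$. For $Y\subset X$, let $\cH^\theta_r(Y)$ be the infimum of $\sum r_\nu^\theta$ over the finite covers of $Y$ by balls centred on $X$ with radii $0<r_\nu\le r$.

\begin{thm}\label{noloss}
The following are equivalent:
\begin{enumerate}
\item $\sigma_X(s)=s$ for every $s>0$,
\item the function $d^{-s}$ has an extension in $\Tb^\sigma$ whenever $0<s<\sigma<n$,
\item for all $\theta\in(0,n)$ and $\varepsilon>0$ there is $C$ such that, for $x\in X$ and $0<r\le R\le1$,
\begin{equation}\label{H}
r^{\theta+\varepsilon}\,\cN(X\cap B(x,R),r)\le C\big(R^\theta+\cH^\theta_r(X\cap B(x,2R))\big).
\end{equation}
\end{enumerate}
\end{thm}

Condition (\ref{H}) holds for all compact subanalytic sets and all Ahlfors regular sets (Corollary \ref{examples}). To measure the loss when it fails, consider the inequality
\begin{equation}\label{T}
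\int_{B(x,R)\setminus\bigcup_\nu B(x_\nu,10r_\nu)}d^{-s}\le C\Big(R^{n-\tau}+\sum_\nu r_\nu^{n-\tau}\Big).
\end{equation}
It is required for all $x\in X$, $0<R\le1$, and all finite covers of $X\cap B(x,2R)$ by balls $B(x_\nu,r_\nu)$ with $x_\nu\in X$ and $0<r_\nu\le R$. Let $\tau_X(s)$ be the infimum of the $\tau\ge s$ for which it holds with some $C$.

\begin{thm}\label{formula}
\begin{enumerate}
\item We have $\sigma_X(s)\ge\tau_X(s)$, with equality if $\tau_X(s)<2$. In particular equality holds for all $s$ if $n=1$, and for all $s<2$ if $n=2$.
\item Let $n\ge2$ and let $s>2$ not be an integer. There is a compact set $X\subset\R^n$ with an image $X'$ under a bi-Lipschitz homeomorphism of $\R^n$ such that
\[
\sigma_{X'}(s)\le\max(s,n)<n-1+\fl s=\sigma_X(s).
\]
\end{enumerate}
\end{thm}

So no bi-Lipschitz invariant formula for $\sigma_X$ exists in general, and in the plane the threshold $2$ is exact. We do not compute $\sigma_X(s)$ for every set above this threshold. In Theorems \ref{noloss} and \ref{formula} we claim neither that the infimum is attained nor that the extension is linear.

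\paragraph{Related works.}
The qualitative theorem of \cite{Dang}, see also \cite{DH}, builds on the work of Whitney, \L ojasiewicz and Malgrange, and we reuse its cut-off functions. Extensions with control of the degree are known for points \cite{Meyer,BF}, for submanifolds with transverse scalings \cite{Dang2}, and in negative H\"older spaces for linear subspaces \cite{Hairer} and boundaries of balls \cite[Appendix A]{CG}. We are not aware of an earlier sharp result for arbitrary closed sets.

Our problem is dual to a Hardy inequality in $L^1$ (Lemma \ref{duality}). The alternative between thick and thin sets behind (\ref{H}) is familiar in that subject from Koskela--Zhong \cite{KZ}, Lehrb\"ack \cite{Lehrback} and Dyda--V\"ah\"akangas \cite{DV}. So is the role of polynomials at higher order, through the polynomial capacities of Maz'ya and Wannebo \cite{Wannebo}. Local interpolation replaces Taylor polynomials in the Whitney extension operators of Frerick--Jord\'a--Wengenroth \cite{FJW}, under a Markov inequality on the set. We need no such assumption, because wherever interpolation is impossible the set has few branches. The threshold $2$ is the one found by Bourdaud--Meyer \cite{BM} for the action of $f\mapsto|f|$ on Besov spaces built on $L^1$.

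\section{The extension of distributions of given degree.}

Except in \S\ref{manifold}, $X$ is a nonempty compact subset of $\R^n$. For $\sigma>0$ we set
\[
N=\fl\sigma,\qquad \kappa=\max(0,N-n+1),
\]
so that the number $\theta$ in (\ref{loss}) equals $n+\kappa-\sigma>0$. We denote by $\cP_N$ the polynomials of degree at most $N$.

\subsection{An explicit renormalization map on $\R^n$.}\label{tree}

\paragraph{A tree over $X$.}
Fix $b\in(0,1/2]$. For $j\ge0$ choose a maximal $b^j$-separated subset $(x_v)_{v\in V_j}$ of $X$. The elements of the disjoint union of the $V_j$ are called vertices, and $r_v=b^j$ for $v\in V_j$. The balls $B(x_v,r_v)$, $v\in V_j$, cover $X$, and their dilates by any fixed factor have bounded overlap. Give each $v\in V_{j+1}$ a parent $u\in V_j$ with $|x_u-x_v|\le r_u$.

As in \cite{Dang}, mollifying the indicator function of $\{d\le r/2\}$ gives functions $\chi_r$ with $\chi_r=1$ on $\{d\le r/8\}$, $\chi_r=0$ on $\{d\ge r\}$ and $\|\chi_r\|_{m,r}\le C_m$. Choose $\psi_v$ supported in $B(x_v,3r_v)$, with $\|\psi_v\|_{m,r_v}\le C_m$ and $\sum_{v\in V_j}\psi_v=1$ on $\{d\le b^j\}$. For $t\in\T^s$ put $t_v=\psi_v(\chi_{r_v}-\chi_{br_v})t$. Then
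\begin{equation}\label{pieces}
(1-\chi_{b^j})t=(1-\chi_1)t+\sum_{i<j}\sum_{v\in V_i}t_v .
\end{equation}
Moreover $t_v$ is supported in $\{d\ge br_v/8\}$, and by (\ref{degree}) there are $C,m$ such that
\begin{equation}\label{tv}
|t_v(\varphi)|\le Cr_v^{n-s}\max_{k\le m}\ r_v^k\sup_{B(x_v,3r_v)}|\nabla^k\varphi|.
\end{equation}

\paragraph{The subtracted polynomials.}
For $P\in\cP_N$ put $\langle P\rangle_v=\max_\alpha r_v^{|\alpha|}|\partial^\alpha P(x_v)|$.

\begin{defi}
A set $\cC$ of vertices is \emph{determining} if for each $u\in\cC$ there is a linear projection $I_u:C^\infty(\R^n)\to\cP_N$ such that $I_u\varphi$ depends only on the values of $\varphi$ at finitely many points of $X$, and
\[
\langle I_u\varphi\rangle_u\le C\sup_{B(x_u,3r_u)}|\varphi|,
\]
where $C$ may depend on $b$ but not on $u$.

A number $\gamma\ge0$ is a \emph{branching exponent} if there is $C_0\ge1$ such that, for every small $b$, there is a determining set $\cC$, empty if $\kappa=0$, outside which each vertex has at most $C_0b^{-\gamma}$ children.
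\end{defi}

Recall that the Assouad dimension of $X$ is the infimum of the $\gamma$ such that $\cN(X\cap B(x,R),r)\le C(R/r)^\gamma$ for all $x$ and all $r\le R$. Any larger number is a branching exponent, with $\cC=\emptyset$. The following lemma, proved at the end of this subsection, is what allows us to treat all closed sets.

\begin{lemm}\label{technical}
If $\kappa\ge1$, then $n-1$ is a branching exponent of every compact set.
\end{lemm}

Let $J_v\varphi$ be the Taylor polynomial of $\varphi$ at $x_v$ of order $\kappa-1$, with $J_v=0$ if $\kappa=0$. Put $Q_v=J_v$ for $v\in V_0$, and for a child $v$ of $u$ put
\[
Q_v\varphi=\begin{cases}I_u\varphi&\text{if }u\in\cC,\\ Q_u\varphi+J_v(\varphi-Q_u\varphi)&\text{if }u\notin\cC.\end{cases}
\]
Our renormalization map is the finite part
\begin{equation}\label{R}
\cR t(\varphi)=t((1-\chi_1)\varphi)+\sum_vt_v(\varphi-Q_v\varphi).
\end{equation}

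\begin{thm}\label{euclid}
Let $\gamma$ be a branching exponent, and assume $\cN(X,r)\le Cr^{-a}$ for $r\le1$. Let $\lambda\in[0,1]$ and $s'=s+(1-\lambda)a$. Suppose that
\[
s'<n+\kappa-\lambda\gamma\qquad\text{and}\qquad s'\le\sigma,
\]
the second inequality being strict if $\sigma$ is an integer $\ge n$. Then, for $b$ small enough, the series (\ref{R}) converges absolutely and defines a linear extension operator $\T^s\to\Tb^\sigma$.
\end{thm}

\begin{proof}
If $v$ is a child of $u$, Taylor's formula gives $C_1=C_1(n,N)$ such that
\begin{equation}\label{contract}
\langle P\rangle_v\le C_1\langle P\rangle_u,\qquad
\langle P-J_vP\rangle_v\le C_1b^\kappa\langle P\rangle_u\qquad(P\in\cP_N).
\end{equation}
Fix $b$ so small that $C_0C_1b^{n+\kappa-\lambda\gamma-s'}<1$. From now on constants may depend on $b$.

Let $\supp\varphi\subset B(x,\rho)$ with $x\in X$ and $\rho\le A$. Assume $\|\varphi\|_{m,\rho}\le1$, where $m\ge N+1$ is large enough for (\ref{tv}) and exceeds the order of $t$ near $\{1/8\le d\le A\}$. The first term in (\ref{R}) is bounded, and vanishes if $\rho<1/8$. We must bound the series by $C\rho^{n-\sigma}$.

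\textbf{Step 1}, comparison with Taylor polynomials. Let $P_v$ be the Taylor polynomial of $\varphi$ of order $N$ at $x_v$ if $r_v\le\rho$, and $P_v=0$ otherwise. Put $e(v)=0$ if $B(x_v,3r_v)$ does not meet $B(x,\rho)$, and otherwise
\[
e(v)=\begin{cases}(r_v/\rho)^{N+1}&\text{if }r_v\le\rho,\\
(r_v/\rho)^{\kappa-1}&\text{if }r_v>\rho,\ \kappa\ge1,\\
\mathbf 1_{\{br_v\le8\rho\}}&\text{if }r_v>\rho,\ \kappa=0.\end{cases}
\]
Since $t_v(\varphi)=0$ when $br_v>8\rho$, Taylor's formula and (\ref{tv}) give
\begin{equation}\label{step1}
|t_v(\varphi-Q_v\varphi)|\le Cr_v^{n-s}\big(e(v)+\langle D_v\rangle_v\big),\qquad D_v=P_v-Q_v\varphi.
\end{equation}

\textbf{Step 2}, a recursion. For $v\in V_0$ we have $\langle D_v\rangle_v\le Ce(v)$. For a child $v$ of $u$,
\[
D_v=\begin{cases}\big[P_v-P_u-I_u(\varphi-P_u)\big]&\text{if }u\in\cC,\\
D_u-J_vD_u+\big[P_v-P_u-J_v(\varphi-P_u)\big]&\text{if }u\notin\cC.\end{cases}
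\]
Both brackets have norm $\langle\cdot\rangle_v$ at most $Ce(u)$. Indeed they vanish if $B(x_u,3r_u)$ misses $B(x,\rho)$. If $r_u\le\rho$, the bound is Taylor's formula. If $r_u>\rho$, then $P_u=0$, $\langle P_v\rangle_v\le C\mathbf 1_{\{r_v\le\rho\}}$, and for $\kappa\ge1$ the remaining terms are at most $C(r_u/\rho)^{\kappa-1}$.

Iterating with (\ref{contract}), we find
\[
\langle D_v\rangle_v\le C\sum_u(C_1b^\kappa)^{g}e(u).
\]
Here $u$ runs over $v$ and those of its ancestors for which no vertex strictly between $u$ and $v$ lies in $\cC$, and $g\ge0$ is the number of generations from $u$ to $v$.

\textbf{Step 3}, counting descendants. For fixed $u$ and $g$, the number of such $v$ is at most $C(C_0b^{-\gamma})^g$. It is also at most $C(b^gr_u)^{-a}$. We use the geometric mean of these bounds with weights $\lambda$ and $1-\lambda$:
\[
\sum_vr_v^{n-s}\langle D_v\rangle_v\le C\sum_ue(u)r_u^{n-s'}\sum_{g\ge0}\big(C_0C_1b^{n+\kappa-\lambda\gamma-s'}\big)^g\le C\sum_ue(u)r_u^{n-s'}.
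\]
By (\ref{step1}), and since $s\le s'$, it remains to bound the last sum.

\textbf{Step 4}, summing over scales. At a scale $r\le\rho$, at most $C(\rho/r)^n$ vertices have $e(u)\ne0$. As $s'\le\sigma<N+1$, these scales contribute at most $C\rho^{n-s'}\le C\rho^{n-\sigma}$. At a scale $r>\rho$ there are at most $C$ such vertices. If $\kappa=0$, these scales contribute at most $C\rho^{n-s'}$. If $\kappa\ge1$, then $\kappa-1=N-n$ and they contribute at most
\[
C\rho^{n-N}\sum_{j\ge0,\ b^j>\rho}b^{j(N-s')}.
\]
If $s'<N$, the sum is bounded. If $s'\ge N$, then $\sigma>N$ by hypothesis, and the sum is at most $C\rho^{N-\sigma}$. In both cases we obtain $C\rho^{n-\sigma}$.

Thus $\cR t\in\Tb^\sigma$. If $\varphi$ vanishes near $X$, then every $Q_v\varphi$ is zero, and $\cR t(\varphi)=t(\varphi)$ by (\ref{pieces}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{technical}]
By a theorem of Wongkew \cite{Wongkew}, the $b$-neighbourhood of the zero set of a nonzero polynomial of degree at most $N$ meets $B(0,2)$ in a set of volume at most $C(n,N)\,b$. Hence this zero set contains at most $C_0b^{1-n}$ points of $B(0,1)$ with mutual distances $\ge b$, where $C_0=C_0(n,N)$.

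Let $\cC$ be the set of vertices with more than $C_0b^{1-n}$ children. For $u\in\cC$, rescale $B(x_u,r_u)$ to the unit ball. The children become a $b$-separated configuration on which no nonzero $P\in\cP_N$ vanishes identically. Such configurations have bounded cardinality, and those of a given cardinality form a compact set. Therefore
\[
\langle P\rangle_u\le C_b\max_{v\text{ child of }u}|P(x_v)|.
\]
We take for $I_u\varphi$ the least squares fit in $\cP_N$ to the values $\varphi(x_v)$.
\end{proof}

\subsection{The extension operators of Theorems \ref{main} and \ref{dimthm}.}\label{manifold}

\paragraph{Compact subsets of $\R^n$.}
For Theorem \ref{dimthm}, take $\theta,\gamma$ from (\ref{loss}). Choose $\lambda=1$ if $\gamma\le\max(a,\theta)$, and $\lambda=\theta/\gamma$ otherwise. The assumption $s<\sigma-\ell(\sigma)$ gives
\[
s+(1-\lambda)a<\min(\sigma,\ \sigma+\theta-\lambda\gamma).
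\]
This remains true when $a$ and $\gamma$ are slightly increased. Then $\cN(X,r)\le Cr^{-a}$, $\gamma$ is a branching exponent, and Theorem \ref{euclid} applies.

For Theorem \ref{main}, we may assume $\sigma<s+1$ in the exceptional case. Then $\kappa=\max(1,\fl s)$ in all cases, so $s<\kappa+1$. Theorem \ref{euclid} applies with $\lambda=1$ and $\gamma=n-1$. By (\ref{pieces}), the partial sums of (\ref{R}) are $\beta_jt-c_j$, where
\[
\beta_j=1-\chi_{b^j},\qquad c_j(\varphi)=\sum_{i<j}\sum_{v\in V_i}t_v(Q_v\varphi).
\]
Each $Q_v\varphi$ depends only on derivatives of $\varphi$ of order at most $\kappa-1$ at finitely many points of $X$. So $c_j$ has the stated form.

\paragraph{Closed subsets of a manifold.}
Take a locally finite partition of unity $(\zeta_i)$ and a locally finite family of compact sets $K_i$, each contained in a chart, with $\supp\zeta_i\subset\operatorname{int}K_i$. Choose $\tilde\zeta_i\in\D(\operatorname{int}K_i)$ equal to $1$ near $\supp\zeta_i$, and put $X_i=X\cap K_i$.

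The set $X\setminus K_i$ is at positive distance from $\supp\tilde\zeta_i$. Hence $\zeta_it$, read in the chart, has degree $s$ along $X_i$. Let $\cR_i$, $\beta_{ij}$, $c_{ij}$ be the objects constructed above for $\zeta_it$; if $X_i=\emptyset$, take the identity, $1$ and $0$. For the same reason, $\tilde\zeta_i\cR_i(\zeta_it)$ has degree $\sigma$ along $X$. Then
\[
\cR t=\sum_i\tilde\zeta_i\cR_i(\zeta_it),\qquad\beta_j=\sum_i\zeta_i\beta_{ij},\qquad c_j=\sum_i\tilde\zeta_ic_{ij}
\]
satisfy claims 1 and 2 of Theorem \ref{main}. In this gluing $s$ may depend on $i$, so we also recover the extension and the counterterms of \cite{Dang} for every distribution of moderate growth.

\section{Optimality of the exponents.}\label{optimal}

\paragraph{Moments which no counterterm can change.}
Recall that $t_s=\mathbf 1_{\{x_n>0\}}d^{-s}$. Fix a smooth $\zeta$ with $0\le\zeta\le1$, equal to $1$ on $B(0,1)$ and supported in the interior of $B(0,2)$.

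\begin{lemm}\label{moment}
Suppose that $t_s$ has an extension $\bar t\in\Tb^\sigma$. Let $R\le1$, and let $Z=X\cap B(y,2R)$ be finite and nonempty. If $\kappa\ge1$, assume $Z\subset\{x_n=0\}$. Then, with $C$ independent of $y$ and $R$,
\begin{equation}\label{mom}
\int_{B(y,R)}(x_n/R)^\kappa\,t_s\le CR^{n-\sigma}.
\end{equation}
In particular, if $\delta\le R$ and $Z\cap B(y,R/2)\cap\{x_n\ge0\}$ contains $c(R/\delta)^\gamma$ points with mutual distances $\ge\delta$, then
\begin{equation}\label{mom2}
c\,\delta^{\sigma-s}\le C(\delta/R)^{\gamma-\theta},\qquad\theta=n+\kappa-\sigma.
\end{equation}
\end{lemm}

\begin{proof}
Let $\varphi=\zeta((x-y)/R)(x_n/R)^\kappa$, so that $|\bar t(\varphi)|\le CR^{n-\sigma}$. For small $\varepsilon$, the function $\varphi_\varepsilon=\varphi\cdot(1-\sum_{z\in Z}\zeta((x-z)/\varepsilon))$ vanishes near $X$, and $t_s\varphi_\varepsilon\ge0$. Since $\varphi$ vanishes to order $\kappa$ on $Z$, we have $\bar t(\varphi-\varphi_\varepsilon)=O(\varepsilon^{n-\sigma+\kappa})\to0$. Fatou's lemma gives $\int t_s\varphi\le|\bar t(\varphi)|$, which proves (\ref{mom}).

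The ball of radius $\delta/2$ around each of the separated points contributes at least a constant times $\delta^{n-s}(\delta/R)^\kappa$ to the integral. This gives (\ref{mom2}).
\end{proof}

For the example of the introduction and $\sigma<1$, (\ref{mom2}) applies with $\gamma=1$ and $\delta\simeq R^2$, and gives $\sigma\ge2s$. The matching upper bounds are Theorem \ref{main} and Theorem \ref{dimthm} with $(a,\bar a)=(1/2,1)$.

\paragraph{The extremal sets.}
Put $y_i=(1+2^{-i})e_1$ and $R_i=2^{-i-3}$ for $i\ge1$. The balls $B(y_i,2R_i)$ are disjoint. We consider sets
\begin{equation}\label{blocks}
X=\{0,e_1\}\cup\bigcup_{i\ge1}Z_i,\qquad Z_i\subset B(y_i,R_i/2)\text{ finite},
\end{equation}
and call the $Z_i$ blocks.

For $\gamma\in[0,n]$ fix a compact Ahlfors $\gamma$-regular set $\Gamma_\gamma\subset B(0,1/2)\cap\{x_n\ge0\}$, contained in $\{x_n=0\}$ if $\gamma\le n-1$. We take a cube when $\gamma$ is an integer, and a product of Cantor sets otherwise. Given $(a,\bar a)$, let $\gamma_i=\bar a$ for odd $i$ and $\gamma_i=\min(\bar a,n-1)$ for even $i$. Put
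\[
\delta_i=R_i^{\gamma_i/(\gamma_i-a)}\ \text{ if }a<\gamma_i,\qquad
\delta_i=\exp(-\exp(1/R_i))\ \text{ if }a\ge\gamma_i.
\]
Let $Z_i$ be a maximal $\delta_i$-separated subset of $y_i+R_i\Gamma_{\gamma_i}$. It has about $(R_i/\delta_i)^{\gamma_i}$ points.

Uniformly in $i$ and $r\le R\le1$, we have $\cN(Z_i,r)\le Cr^{-a}$ and $\cN(Z_i\cap B(x,R),r)\le C(R/r)^{\bar a}$. A ball of radius $R$ meets at most $C\log(2R/r)$ blocks with $R_i\ge r$, and the other blocks lie in $B(e_1,Cr)$. So $X$ has upper Minkowski dimension at most $a$ and Assouad dimension at most $\bar a$.

\paragraph{End of the proof of Theorem \ref{dimthm}.}
Suppose that $t_s$ has an extension in $\Tb^\sigma$. Applying (\ref{mom}) at the isolated point $0$ with $R\to0$ gives $\sigma\ge s$. Let $\gamma$ be as in (\ref{loss}). If $\gamma>\theta$, apply (\ref{mom2}) to the odd blocks when $\sigma<n$, and to the even blocks when $\sigma\ge n$. In the latter case $n\ge2$ and these blocks lie in $\{x_n=0\}$. Since $\delta_i/R_i=\delta_i^{\min(a,\gamma)/\gamma+o(1)}$, we obtain $\sigma-s\ge\ell(\sigma)$. \qed

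\paragraph{End of the proof of Theorem \ref{main}.}
Take $a=\bar a=n$, and suppose that $t_s$ has an extension $\bar t\in\Tb^\sigma$, where $\sigma>0$ is arbitrary. We know that $\sigma\ge s$. Since $\ell(\sigma)=\sigma$ for $\sigma<n$, we also have $\sigma\ge n$.

Let $n\ge2$ and let $i$ be even. At height $h\in[\delta_i,R_i/2]$ above the cube $y_i+R_i\Gamma_{n-1}$ we have $d\le2h$. If $s\ge\kappa+1$, then (\ref{mom}) gives
\[
R_i^{n-1-\kappa}\log\frac{R_i}{2\delta_i}\le CR_i^{n-\sigma},
\]
which is false for large $i$. Hence $\fl s\le\kappa$, that is $\fl\sigma\ge n-1+\fl s$.

Finally, let $n=1$ and let $\sigma=s$ be an integer. Then $\bar t\big(x^{s-1}(\zeta(4x)-\zeta(x/\varepsilon))\big)$ is bounded as $\varepsilon\to0$, by the definition of $\Tb^s$. But it equals $\log(1/\varepsilon)+O(1)$, a contradiction. \qed

\section{The loss along a given compact set.}

In \S\ref{nec}--\S\ref{belowtwo} we use the tree of \S\ref{tree} with $b=1/2$, and we put $B_v=B(x_v,12r_v)$.

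\subsection{A necessary condition and a sufficient condition.}\label{nec}

\begin{lemm}\label{necessary}
If $d^{-s}$ has an extension $\bar t\in\Tb^\tau$, then (\ref{T}) holds.
\end{lemm}

\begin{proof}
We use the cut-off of Harvey--Polking \cite{HP}. For each ball of the cover, choose a vertex $v$ with $r_\nu\le r_v<2r_\nu$ and $|x_v-x_\nu|\le r_v$. Discard repetitions and order these vertices by decreasing radius. The function $\eta_v=\zeta((\cdot-x_v)/(2r_v))$ is supported in $B(x_\nu,10r_\nu)$. We may assume that $\zeta=1$ near $B(0,1)$, so that $\eta_v=1$ near $B(x_\nu,r_\nu)$. With $\zeta_0=\zeta((\cdot-x)/R)$, put
\[
\varphi=\zeta_0\prod_v(1-\eta_v)=\zeta_0-\sum_v\zeta_0\eta_v\prod_{w<v}(1-\eta_w).
\]
A given point lies in the support of boundedly many $\eta_w$ of each level. So the sum of $r_w^{-1}$ over those with $w\le v$ is at most $C/r_v$. By the Leibniz rule, the term indexed by $v$ has norm $\|\cdot\|_{m,r_v}\le C_m$. Hence $|\bar t(\varphi)|$ is bounded by the right side of (\ref{T}). Since $\varphi\ge0$ vanishes near $X$, $\bar t(\varphi)=\int\varphi\,d^{-s}$ dominates the left side.
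\end{proof}

\paragraph{A dual seminorm.}
Let $W=\{d<1\}$ and $m>\sigma$. By a partition of unity, each $\varphi\in\D(W)$ is a finite sum $\sum\varphi_\nu$ of test functions with $\supp\varphi_\nu\subset B(x_\nu,\rho_\nu)$, $x_\nu\in X$ and $\rho_\nu\le1$. Let $p_{\sigma,m}(\varphi)$ be the infimum of
\[
E=\sum_\nu\rho_\nu^{n-\sigma}\|\varphi_\nu\|_{m,\rho_\nu}
\]
over these decompositions. This is a continuous seminorm on $\D(W)$.

Given a decomposition, put
\[
f_j=\sum_{\rho_\nu>2^{-j-4}}\varphi_\nu,\qquad A_{k,j}(f)=2^{-j(n+k)}\sum_{v\in V_j}\sup_{B_v}|\nabla^kf|.
\]
Then $f_j=\varphi$ on $\{d>2^{-j-4}\}$, and $f_j=\varphi$ everywhere for large $j$. If $\rho_\nu>2^{-j-5}$, the support of $\varphi_\nu$ meets at most $C(2^j\rho_\nu)^n$ balls $B_v$ of level $j$. So, for $k\le m$,
\[
A_{k,j}(\varphi_\nu)\le C2^{-j\sigma}(2^j\rho_\nu)^{\sigma-k}\rho_\nu^{n-\sigma}\|\varphi_\nu\|_{m,\rho_\nu}.
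\]
Summing over $\nu$, we obtain
\begin{align}
A_{k,j}(f_j)&\le C2^{-j\sigma}E&&\text{if }\sigma\le k\le m,\text{ or if }j=0,\ k\le m,\label{A1}\\
A_{k,j}(f_{j+1}-f_j)&\le C2^{-j\sigma}E&&\text{if }k\le m.\label{A2}
\end{align}

\begin{lemm}\label{duality}
Let $0<s<\sigma$. Suppose that, for some $m$ and $C$,
\begin{equation}\label{hardy}
\int|\varphi|\,d^{-s}\le Cp_{\sigma,m}(\varphi)\qquad\text{for all }\varphi\in\D(W\setminus X).
\end{equation}
Then every $t\in\T^s$ has an extension in $\Tb^\sigma$.
\end{lemm}

\begin{proof}
Increase $m$ so that (\ref{tv}) holds and $t$ has order at most $m$ near $\{1/8\le d\le1\}$. Decompose $\varphi\in\D(W\setminus X)$ as above. Then $|t((1-\chi_1)\varphi)|=|t((1-\chi_1)f_0)|\le CE$.

For $v\in V_j$ we have $t_v(\varphi)=t_v(f_j)$. On the unit ball, the $C^m$ norm of a function is controlled by its $L^1$ norm and the supremum of its derivatives of order $m$. Also $\|\varphi-f_j\|_{L^1}\le C2^{-j\sigma}E$. Hence (\ref{tv}) and (\ref{A1}) give
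\[
\sum_{v\in V_j}|t_v(\varphi)|\le C2^{js}\Big(\int_{\{d\le3\cdot2^{-j}\}}|\varphi|+2^{-j\sigma}E\Big).
\]
Summing over $j$ and using (\ref{hardy}), we get $|t(\varphi)|\le Cp_{\sigma,m}(\varphi)$. By the Hahn--Banach theorem, $t$ extends to $\D(W)$ with the same bound. This extension glues with $t$ to an element of $\Tb^\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{noloss}.}

The implication $(1)\Rightarrow(2)$ is clear. Assume (2). To prove (\ref{H}) we may suppose $\varepsilon<n-\theta$. Lemma \ref{necessary} gives (\ref{T}) with $\tau=n-\theta$ and $s=\tau-\varepsilon$. Take a cover of $X\cap B(x,2R)$ with radii $r_\nu\le r$. The set $B(x,R)\cap\{d\le r\}$ has volume at least $cr^n\cN(X\cap B(x,R),r)$. The balls removed in (\ref{T}) have total volume at most $Cr^{n-\theta}\sum r_\nu^\theta$. Therefore
\[
c\,r^{\theta+\varepsilon}\cN(X\cap B(x,R),r)-Cr^\varepsilon\sum r_\nu^\theta\le C\Big(R^\theta+\sum r_\nu^\theta\Big),
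\]
which is (3).

Now assume (3). Inequality (\ref{H}) is automatic for $\theta\le0$ and for $\theta\ge n$, so it holds for all real $\theta$. We first prove a scalar estimate, then apply it to the derivatives of $f_j$ in decreasing order.

\begin{lemm}\label{scalar}
Assume (3), and let $\theta\in\R$ and $0<\varepsilon<1$. Let $g_j:X\to[0,\infty)$, $j\ge0$, be bounded functions which vanish for large $j$. For $v\in V_j$ put
\[
\omega(v)=\sup\{|g_l(y)-g_j(x_v)|:\ l\in\{j,j+1\},\ y\in X\cap B(x_v,2r_v)\}.
\]
Let $M_j=2^{-j\theta}\sum_{v\in V_j}g_j(x_v)$ and $S=\sum_j(j+1)^22^{-j\theta}\sum_{v\in V_j}\omega(v)$. Then
\[
M_j\le C2^{\varepsilon j}(M_0+S),
\]
where $C$ depends only on $X,\theta,\varepsilon$.
\end{lemm}

\begin{proof}
Fix $i\le J$, and put $R=2^{-i}$, $r=2^{-J}$. For $v\in V_i$ let $h=g_i(x_v)$, and let $S(v)$ be the part of $S$ coming from the vertices $w$ with $r_w\le R$ and $|x_w-x_v|\le3R$. By bounded overlap, $\sum_{v\in V_i}S(v)\le CS$.

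For $y\in X\cap B(x_v,2R)$ choose $w_j\in V_j$ with $|y-x_{w_j}|\le2^{-j}$. Then
\begin{equation}\label{chain}
|g_l(y)-h|\le\omega(v)+2\sum_{i\le j<l}\omega(w_j)\qquad(l\ge i).
\end{equation}
In particular $r^\theta|g_J(y)-h|\le3(R/r)^{|\theta|}S(v)$.

Suppose $h>0$. Call a vertex $w\in V_j$ occurring in $S(v)$ a \emph{jump} if $10(j+1)^2\omega(w)\ge h$. Letting $l\to\infty$ in (\ref{chain}), we see that $v$ or one of the $w_j$ is a jump. If some jump has level at most $J$, then $r^\theta h\le10(R/r)^{|\theta|}S(v)$. Otherwise the balls $B(x_w,r_w)$ of the finitely many jumps have radii less than $r$ and cover $X\cap B(x_v,2R)$, so that
\[
h\,\cH^\theta_r(X\cap B(x_v,2R))\le10S(v).
\]
The number of vertices of level $J$ in $B(x_v,R)$ is at most $C\cN(X\cap B(x_v,R),r)$. We bound it by $C(R/r)^n$ in the first case, and by (\ref{H}) in the second. For every $\delta>0$, and also when $h=0$, this gives
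\[
r^\theta\sum_{w\in V_J,\ |x_w-x_v|\le R}g_J(x_w)\le C_\delta r^{-\delta}\big(R^\theta h+(R/r)^{L}S(v)\big),\qquad L=n+|\theta|.
\]
Summing over $v\in V_i$,
\begin{equation}\label{rec}
M_J\le C_\delta2^{\delta J}\big(M_i+2^{L(J-i)}S\big).
\end{equation}

Let $\Lambda=\max_j2^{-\varepsilon j}M_j$ be attained at $J$. Take $\eta=\varepsilon/(2L)$, $\delta=\varepsilon\eta/2$ and $i=\fl{(1-\eta)J}$. Then (\ref{rec}) gives $\Lambda\le C2^{-\delta J}\Lambda+CS$. So $\Lambda\le2CS$ if $J$ exceeds a constant depending only on $X,\theta,\varepsilon$. For smaller $J$, use (\ref{rec}) with $i=0$.
\end{proof}

Let $0<s<\sigma<m$, and decompose $\varphi\in\D(W\setminus X)$ as in \S\ref{nec}. We claim that, for $0\le k\le m$,
\begin{equation}\label{induction}
A_{k,j}(f_j)\le C_\tau2^{-j\tau}E\qquad\text{for all }\tau<\sigma\text{ and }j\ge0.
\end{equation}
For $k=m$ this follows from (\ref{A1}). Assume it for $k+1$. The functions $g_j=|\nabla^kf_j|$ vanish on $X$ for large $j$. By the mean value theorem and (\ref{A2}), for every $\tau'<\sigma$,
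\begin{equation}\label{osc}
\sum_{v\in V_j}\ \sup_{y\in B_v,\ l\in\{j,j+1\}}|g_l(y)-g_j(x_v)|\le C2^{j(n+k-\tau')}E.
\end{equation}
Take $\varepsilon\in(0,1)$ with $\tau+\varepsilon<\tau'<\sigma$, and apply Lemma \ref{scalar} with $\theta=n+k-\tau-\varepsilon$. We have $M_0+S\le CE$ by (\ref{A1}) and (\ref{osc}). Hence $\sum_{v\in V_j}g_j(x_v)\le C2^{j(n+k-\tau)}E$. Together with (\ref{osc}), this proves (\ref{induction}) for $k$.

Since $\varphi=f_j$ on $\{2^{-j-1}<d\le2^{-j}\}$, the case $k=0$ with $\tau>s$ gives
\[
\int|\varphi|\,d^{-s}\le C\sum_j2^{js}A_{0,j}(f_j)\le CE.
\]
Lemma \ref{duality} now gives (1). \qed

\begin{coro}\label{examples}
Let the compact set $X$ be Ahlfors regular, or of upper Minkowski dimension zero, or definable in an o-minimal structure (for instance subanalytic). Then every $t\in\T^s$, $s>0$, has an extension in $\Tb^\sigma$ for each $\sigma>s$.
\end{coro}

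\begin{proof}
We check (\ref{H}). Let $Y=X\cap B(x,R)$. If $X$ is $a$-regular, then $\cN(Y,r)\le C(R/r)^a$, which suffices for $\theta\ge a$. For $\theta<a$ we also have $\cH^\theta_r(Y)\ge cr^{\theta-a}R^a$. If $X$ has dimension zero, then $r^\varepsilon\cN(X,r)$ is bounded.

In the definable case we use the inequality $\cN(Y,r)\le C\sum_{i=0}^n\mathcal V_i(Y)r^{-i}$ of \cite[Chapter 3]{YC}. Here $\mathcal V_i(Y)$ is the integral, over affine planes of codimension $i$, of the number of connected components of their intersection with $Y$. By o-minimality this number is bounded independently of $x$, $R$ and the plane. The planes meeting a ball of radius $\rho$ have measure $c\rho^i$. Hence $r^{\theta-i}\mathcal V_i(Y)\le CR^\theta$ if $i\le\theta$, and $r^{\theta-i}\mathcal V_i(Y)\le C\cH^\theta_r(Y)$ if $i>\theta$.
\end{proof}

\subsection{The exact loss below degree two.}\label{belowtwo}

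We prove the first part of Theorem \ref{formula}. Lemma \ref{necessary} gives $\tau_X\le\sigma_X$. For the converse, assume (\ref{T}) and let $s\le\tau<\sigma\le2$. By Lemma \ref{duality}, it suffices to prove $\int|\varphi|\,d^{-s}\le CE$ for a real $\varphi\in\D(W\setminus X)$ and a real decomposition, with $m=3$.

\begin{lemm}\label{nodal}
For real $f\in\D(\R^n)$ and $\delta>0$,
\[
\int_{\{|f|\le\delta|\nabla f|\}}|\nabla f|\le C\delta\int|\nabla^2f|.
\]
\end{lemm}

\begin{proof}
Let $w=(f^2+\delta^2|\nabla f|^2+\eta)^{1/2}$ with $\eta>0$. Then
\[
\operatorname{div}\frac{f\nabla f}{w}=\frac{|\nabla f|^2(\delta^2|\nabla f|^2+\eta)}{w^3}+\frac{f\Delta f}{w}-\frac{\delta^2f\,\nabla^2f(\nabla f,\nabla f)}{w^3}.
\]
The last two terms are bounded by $C|\nabla^2f|$. Integrating, $\int\delta^2|\nabla f|^4w^{-3}\le C\int|\nabla^2f|$. Now restrict to $\{|f|\le\delta|\nabla f|\}$ and let $\eta\to0$.
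\end{proof}

\paragraph{Active vertices.}
For $v\in V_j$ put
\[
\mu(v)=\sup_{B_v}\big(|f_j|+|f_{j+1}|\big),\qquad\omega(v)=\sup_{B_v}\big(r_v|\nabla f_j|+|f_{j+1}-f_j|\big).
\]
Call $v$ \emph{active} if $j=0$ or $100(j+1)^2\omega(v)>|f_j(x_v)|$. There are finitely many active vertices, since $\varphi$ vanishes near $X$. If $v$ is not active, then for $y\in B_v$,
\begin{equation}\label{quiet}
\tfrac12|f_j(x_v)|\le|f_j(y)|\le2|f_j(x_v)|,\qquad|f_{j+1}(y)-f_j(y)|\le\frac{|f_j(y)|}{50(j+1)^2}.
\end{equation}
Along any run of consecutive levels where the second inequality holds, $|f_j(y)|$ changes by a factor between $1/2$ and $2$. We claim that
\begin{equation}\label{active}
\sum_{v\in V_j\text{ active}}r_v^n\mu(v)\le C(j+1)^42^{-j\sigma}E.
\end{equation}
For $j=0$ this follows from (\ref{A1}) and (\ref{A2}). For $j\ge1$, an active vertex satisfies $\mu(v)\le C(j+1)^2\omega(v)$. Put $q(v)=\sup_{B_v}(r_v^2|\nabla^2f_j|+|f_{j+1}-f_j|)$. Since $\sigma\le2$, (\ref{A1}) and (\ref{A2}) give $\sum_{v\in V_j}r_v^nq(v)\le C2^{-j\sigma}E$. This handles the active vertices with $\omega(v)\le50q(v)$.

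For the others, $r_v|\nabla f_j|\ge\omega(v)-25q(v)\ge\omega(v)/2$ on $B_v$. Hence $|f_j|\le\delta|\nabla f_j|$ on $B_v$, with $\delta=C(j+1)^22^{-j}$. By Lemma \ref{nodal}, the sum of $r_v^n\omega(v)$ over these vertices is at most
\[
C2^{-j}\delta\int|\nabla^2f_j|\le C2^{-j}\delta\sum_{\rho_\nu>2^{-j-4}}\rho_\nu^{n-2}\|\varphi_\nu\|_{m,\rho_\nu}\le C(j+1)^22^{-j\sigma}E.
\]
This proves (\ref{active}).

\paragraph{A stopping time argument.}
Assign each $y\in W\setminus X$, measurably, to an active vertex $w$ of the largest possible level such that $|y-x_w|\le10r_w$. Let $Y_w$ be the set of points assigned to $w$. Fix $w\in V_i$ and put $R=2^{-i}$.

Let $y\in Y_w$ and $j>i$. If $d(y)\le2^{-j}$, some $v\in V_j$ satisfies $|y-x_v|\le2r_v$, and it is not active, by maximality of $i$. If $d(y)>2^{-j}$, then $f_j(y)=\varphi(y)$. So (\ref{quiet}) gives
\[
|\varphi(y)|\le2|f_{i+1}(y)|\le2\mu(w).
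\]
The part of $Y_w$ where $d>R/2$ therefore contributes at most $C\mu(w)R^{n-\tau}$ to $\int|\varphi|\,d^{-s}$.

The rest of $Y_w$ is covered by boundedly many balls $B(x_v,R)$ which meet $Y_w$, with $v\in V_{i+1}$ not active. Fix one of them and put $h=|f_{i+1}(x_v)|$. Then $h\le\mu(w)$, and $|\varphi|\le4h$ on $Y_w\cap B(x_v,R)$. We may assume $h>0$.

Let $z\in X\cap B(x_v,2R)$. We have $|f_{i+1}(z)|\ge h/2$, whereas $f_j(z)=0$ for large $j$. By (\ref{quiet}) there is a first level $j>i$ at which $z\in B(x_{w'},r_{w'})$ for some active $w'\in V_j$, and then $\mu(w')\ge|f_j(z)|\ge h/4$. The balls $B(x_{w'},r_{w'})$ so obtained cover $X\cap B(x_v,2R)$. Their dilates by $10$ do not meet $Y_w$, by maximality of $i$. Hence (\ref{T}) gives
\[
\int_{Y_w\cap B(x_v,R)}|\varphi|\,d^{-s}\le C\Big(\mu(w)r_w^{n-\tau}+\sum_{w'}\mu(w')r_{w'}^{n-\tau}\Big).
\]
A given $w'\in V_j$ occurs for at most $Cj$ pairs $(w,v)$, because $i<j$ and $|x_{w'}-x_w|\le C2^{-i}$. Summing and using (\ref{active}),
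\[
\int|\varphi|\,d^{-s}\le C\sum_j(j+1)^52^{j(\tau-\sigma)}E\le CE.
\]
Thus $\sigma_X(s)=\tau_X(s)$ when $\tau_X(s)<2$.

If $n\le2$ and $s<2$, then $\tau_X(s)\le\sigma_X(s)\le2$ by Theorem \ref{main}, so equality always holds. If $n=1$ and $s\ge2$, both numbers equal $s$. \qed

\subsection{The loss is not a bi-Lipschitz invariant.}

We prove the second part of Theorem \ref{formula}. Choose an integer $k\ge3$ so large that
\[
\gamma=\frac{(n-1)\log k}{\log2k}>n-1-(s-\fl s).
\]
Let $G=\{0,2,\dots,2k-2\}^{n-1}\times\{0\}$, and obtain $G'$ from $G$ by replacing $2e_1$ with $2e_1+e_n$. Let $G_l$ be the set of sums $\sum_{h=1}^l(2k)^{-h}g_h$ with digits $g_h\in G$, and define $G'_l$ in the same way. Let $X$ and $X'$ be the sets (\ref{blocks}) with blocks
\[
y_i+\rho_iG_{i^2}\quad\text{and}\quad y_i+\rho_iG'_{i^2},\qquad\rho_i=R_i/(2\sqrt n).
\]
If two sums first differ at the digit $h$, their horizontal distance is at least $(2k)^{-h}$ and their vertical distance is at most $2(2k)^{-h}$. So $X'$ is the graph over $X$ of a Lipschitz function. Extend it to a Lipschitz function $F$ on $\R^{n-1}$. The map $(x',x_n)\mapsto(x',x_n+F(x'))$ is bi-Lipschitz and sends $X$ to $X'$.

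\paragraph{The flat set.}
Suppose that $t_s$ extends across $X$ in $\Tb^\sigma$. Apply (\ref{mom2}) with $\delta_i=\rho_i(2k)^{-i^2}$. Since $\log R_i=o(\log\delta_i)$, we get $\sigma-s\ge\gamma-\theta$, that is $\kappa\ge s+\gamma-n>\fl s-1$. Hence $\sigma\ge n-1+\fl s$. With Theorem \ref{main}, this gives $\sigma_X(s)=n-1+\fl s$.

\paragraph{The bent set.}
Let $\sigma>\max(s,n)$. We show that $0$ is a branching exponent of $X'$. As $s<N+1=n+\kappa$, Theorem \ref{euclid} with $\lambda=1$ will then give $\sigma_{X'}(s)\le\sigma$.

First, a polynomial $P$ of degree at most $l$ which vanishes on $G'_l$ is zero. This is clear for $l=0$, with $G'_0=\{0\}$. For $l\ge1$ and $g\in G'$, the polynomial $P(\cdot+(2k)^{-l}g)-P$ has degree at most $l-1$ and vanishes on $G'_{l-1}$, so it is zero by induction. Since $G'$ spans $\R^n$, $P$ is constant, hence zero.

Call \emph{cell} of size $\rho_i(2k)^{-l}$, $0\le l\le i^2$, the set of points of the $i$-th block with $l$ prescribed first digits. Its diameter is at most $\sqrt n$ times its size, and distinct cells of one size in a block are at least this size apart. A cell is \emph{deep} if $l\le i^2-N$. A deep cell contains a translate of $G'_N$ dilated by its size. The other cells have boundedly many points.

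Let $b\le1/(2k\sqrt n)$. Put $u$ in $\cC$ if $B(x_u,r_u)$ meets a deep cell with size in $[br_u,r_u/\sqrt n]$. The least squares fit on the corresponding copy of $G'_N$ shows that $\cC$ is determining. For $u\notin\cC$ we count the children of $u$, with constants independent of $b$.
\begin{itemize}
\item The blocks with $\rho_i<br_u$ lie in $B(e_1,Cbr_u)$, so they contain boundedly many children.
\item A block with $br_u\le\rho_i\le r_u/\sqrt n$ which meets $B(x_u,r_u)$ is not deep, so $i^2<N$. These blocks have boundedly many points in total.
\item Boundedly many blocks with $\rho_i>r_u/\sqrt n$ meet $B(x_u,r_u)$. Such a block either is $r_u/\sqrt n$-separated, or has cells with size in $(r_u/(2k\sqrt n),r_u/\sqrt n]$. In the second case boundedly many of these cells meet $B(x_u,r_u)$, and none of those is deep. In both cases the block has boundedly many points in $B(x_u,r_u)$.
\end{itemize}
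So $u$ has at most $C_0$ children, with $C_0$ independent of $b$. \qed

\end{document}
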